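\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title[Relative growth rates in arbitrary overgroups]{Relative exponential growth rates\\ in arbitrary overgroups}
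\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relative exponential growth rate of a subgroup $H$ of an arbitrary finitely generated group exists if $H$ is acylindrically hyperbolic, if $H$ is a finitely generated linear group without infinite abelian normal subgroups, or if $H$ is an iterated extension of such groups. A subgroup of $\GL_d(\Z)$ or of a mapping class group has a relative growth rate in every finitely generated overgroup if and only if it has no infinite abelian normal subgroup. The same holds for finitely generated linear groups over global fields, but not over $\Q(t)$. We also construct an undistorted subgroup without a relative growth rate, which answers a question of Schesler.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$ and let $H$ be any subgroup of $G$. We write $B^X_H(n)$ for the set of all $h \in H$ of word length $\abs{h}_X \leq n$, and we call $\beta^X_H(n) = \abs{B^X_H(n)}$ the \emph{relative growth function} of $H$. If $\sqrt[n]{\beta^X_H(n)}$ converges, its limit is the \emph{relative (exponential) growth rate} of $H$ with respect to $X$. For $H = G$ convergence follows from submultiplicativity. For proper subgroups it can fail, even when $H$ is cyclic and $G$ is solvable~\cite[Remark~3.1]{Ols17}.

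The limit was shown to exist for normal subgroups of free groups by Grigorchuk~\cite{Gri80} and Cohen~\cite{Coh82}, and for all subgroups of free groups by Olshanskii~\cite{Ols17}, in both cases with respect to a basis. Schesler~\cite[Theorem~1.2]{Sch22} proved that it exists for every $X$ if $G$ is acylindrically hyperbolic and $H$ contains a generalized loxodromic element of $G$. His proof gives a linear bound for the \emph{relative ambiguity function} of $H$, which we recall in Section~\ref{SecDegree}. He also treated products of such groups and, in~\cite{Sch24}, groups that are hyperbolic relative to subgroups of subexponential growth. Ding and Yang~\cite{DY26} recently recovered his theorem for non-virtually cyclic $H$, with an effective upper bound for $\beta^X_H$. Saks and Yehuda~\cite{SY26} obtained the limit for all subgroups, and even all approximate subgroups, of groups with the rapid decay property.

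Each of these results uses the geometry of the ambient group. Once the loxodromic element is dropped, acylindrical hyperbolicity of the ambient group carries no information, because every non-trivial $G$ embeds isometrically into the acylindrically hyperbolic group $G \ast \Z$, as observed in~\cite[Section~5]{Sch22}. So the problem of finding the groups $H$ for which Schesler's theorem holds without that hypothesis takes the following form.

\begin{question}\label{QuestionRegular}
Call a countable group $H$ \emph{growth regular} if its relative growth rate exists for every embedding of $H$ into a finitely generated group $G$ and every finite generating set of $G$. Which groups are growth regular?
\end{question}

This is a strong requirement, since every length function on $H$ of at most exponential growth is induced by some overgroup, up to bi-Lipschitz equivalence~\cite{Ols99}. Our main result shows that a large class of groups meets it.

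\begin{theorem}\label{IntroMain}
Let $G$ be any group with a finite generating set $X$. Suppose that $H \leq G$ has a finite subnormal series in which every factor is of one of the following types.
\begin{enumerate}
\item[\rm{1)}] It is finite or acylindrically hyperbolic.
\item[\rm{2)}] It acts on finitely many hyperbolic spaces, with two independent loxodromic elements on each of them, and the action on their product is acylindrical.
\item[\rm{3)}] It embeds into $\GL_d(R)$ for a finitely generated integral domain $R$, and it has no infinite abelian normal subgroup.
\end{enumerate}
Then $\omega = \lim_{n \to \infty} \sqrt[n]{\beta^X_H(n)}$ exists. Moreover $H$ has a relative ambiguity function of order $O(n^r)$, and $\beta^X_H(n) = O(n^r \omega^n)$, where $r$ depends only on the abstract group $H$. If all factors are of type~{\rm 1)}, we can take $r$ to be the number of infinite factors.

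The limit also exists if the hypothesis holds for $H/N$ instead of $H$, where $N$ is a normal subgroup of $H$ for which $\beta^X_N$ is subexponential.
\end{theorem}

This contains Schesler's theorem. Indeed, a subgroup $H$ with a generalized loxodromic element of $G$ is acylindrically hyperbolic or virtually cyclic~\cite[Theorem~1.1]{Osi16}. In the second case $\beta^X_H$ is linearly bounded and we take $N = H$.

For linear groups we can determine the ambiguity function up to a polynomial factor and a rescaling of the argument. Recall that a linear group has a largest solvable normal subgroup, its \emph{solvable radical}.

\begin{theorem}\label{IntroAmbiguity}
Let $G$ be any group with a finite generating set $X$. Suppose that $H \leq G$ embeds into $\GL_d(R)$ for a finitely generated integral domain $R$, and let $N$ be the solvable radical of $H$. Then $H$ has a relative ambiguity function of order $O(n^r \beta^X_N(2n))$ for some $r$, and each of its relative ambiguity functions is bounded below by a positive multiple of $\beta^X_N(n)$.
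\end{theorem}

For two natural classes of groups we answer Question~\ref{QuestionRegular} completely. The first class contains all subgroups of $\GL_d(\Z)$ and all finitely generated subgroups of $\GL_d(\overline{\Q})$.

\begin{theorem}\label{IntroCharacterization}
Let $H$ be a subgroup of $\GL_d(R)$, where $R$ is a finitely generated subring of a global field, or a subgroup of the mapping class group of a closed orientable surface of genus at least $2$. Then $H$ is growth regular if and only if it has no infinite abelian normal subgroup.
\end{theorem}

Schesler asked in~\cite[Section~2]{Sch22} whether the limit can fail to exist for an undistorted subgroup. The construction behind Theorem~\ref{IntroCharacterization} shows that it can.

\begin{theorem}\label{IntroUndistorted}
There are an acylindrically hyperbolic group $G$, a finite generating set $X$ of $G$, and an undistorted subgroup $H \cong \BS(1,2)$ whose relative growth rate with respect to $X$ does not exist.
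\end{theorem}

One might expect Theorem~\ref{IntroCharacterization} to hold for all finitely generated linear groups, or even more generally. Our last result shows that both implications have their limits.

\begin{theorem}\label{IntroLimits}
The following hold.
\begin{enumerate}
\item[\rm{1)}] The groups $F_2 \wr \Z$ and $\PSL_2(\overline{\F}_p)$ have no non-trivial abelian normal subgroup, but they are not growth regular.
\item[\rm{2)}] There is a finitely generated subgroup of $\GL_5(\Z[t^{\pm 1}])$ that is growth regular and has an infinite abelian normal subgroup.
\end{enumerate}
\end{theorem}

Outside of global fields, we do not know exactly which finitely generated linear groups with infinite solvable radical are growth regular.

As in~\cite{Ols17,Sch22}, we multiply $a,b \in H$ after inserting a connecting piece $f$ from a finite set, and we try to recover $a$ from $afb$. In~\cite{Sch22} one tries every position along a geodesic in a hyperbolic space. For an arbitrary overgroup the length of that geodesic is unrelated to word length. We choose $f$ so that, just after passing $a$, the geodesic leaves behind at least half of the remaining candidates for $a$. This can happen at only logarithmically many positions in the number of candidates. The counting principle is that of the heavy path decomposition of a tree~\cite{ST83}. The closest earlier argument that we know in the hyperbolic setting is the use of separators and forbidden words by Fujiwara and Sela~\cite{FS23,Fuj21}. For linear groups we combine the halving argument with ideas from Quint's generic product on discrete subgroups of semisimple groups~\cite{Qui02}.

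\subsection*{Outline.}
Section~\ref{SecDegree} introduces a version of the ambiguity function that does not refer to an overgroup. We bound it for groups acting on hyperbolic spaces in Section~\ref{SecHyperbolic} and for linear groups in Section~\ref{SecLinear}. Theorems~\ref{IntroMain} and~\ref{IntroAmbiguity} follow in Section~\ref{SecExistence}. In Section~\ref{SecNonExistence} we construct overgroups in which the limit does not exist, and we prove Theorems~\ref{IntroCharacterization} and~\ref{IntroUndistorted} and the first part of Theorem~\ref{IntroLimits}. The second part is proved in Section~\ref{SecBeyond}.

\section{The ambiguity degree}\label{SecDegree}

In this section we reduce the existence of the growth rate to a property of the abstract group $H$, and we show that this property passes to extensions. Throughout, $H$ is countable and $\N = \{1,2,\ldots\}$.

Let $H$ be a subgroup of a group with a finite generating set $X$. Following~\cite[Section~2]{Sch22}, a \emph{concatenation map} is a map $\Phi \colon H \times H \to H$ with $\Phi(h,k) \in hFk$ for all $h,k$, where $F \subseteq H$ is a fixed finite set. A function $\theta$ is a \emph{relative ambiguity function} of $H$ if, for some such $\Phi$ and all $m,n \in \N$, every fibre of $\Phi$ meets $B^X_H(m) \times B^X_H(n)$ in at most $\theta(n)$ points. The first part of the next lemma is essentially contained in~\cite{Ols17,Sch22}.

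\begin{lemma}\label{LemmaAmbiguity}
Let $\theta$ be a relative ambiguity function of $H$, with $F$ as above, and let $c = \max_{f \in F} \abs{f}_X$.
\begin{enumerate}
\item[\rm{1)}] If $\theta$ is subexponential, then $\omega = \lim \sqrt[n]{\beta^X_H(n)}$ exists and $\beta^X_H(n) \leq \theta(n)\omega^{n+c}$.
\item[\rm{2)}] If $N \unlhd H$ is amenable, then $\beta^X_N(n) \leq \abs{F}\, \theta(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\beta = \beta^X_H$. We have $\beta(m)\beta(n) \leq \theta(n)\beta(m+n+c)$, and hence
\[
\beta(1+q(n+c)) \geq (\beta(n)/\theta(n))^q \quad \text{for all } q \in \N.
\]
As $\beta$ is monotone, $\omega = \liminf \sqrt[m]{\beta(m)}$ satisfies $\beta(n) \leq \theta(n)\omega^{n+c}$. This implies $\limsup \sqrt[n]{\beta(n)} \leq \omega$ and proves 1). For every finite $A \subseteq N$ we have
\[
\abs{A}\,\beta^X_N(n) \leq \theta(n)\,\abs{AFB^X_N(n)} \leq \theta(n) \sum_{f \in F} \abs{AfB^X_N(n)f^{-1}}.
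\]
Letting $A$ run through a right F\o lner sequence of $N$ gives 2).
\end{proof}

\begin{definition}\label{DefDegree}
A \emph{weight} on $H$ is a function $p \colon H \to [0,1]$ with $\sum_a p(a) \leq 1$. We put $H_p(n) = \{a \in H : p(a) \geq 2^{-n}\}$. The \emph{ambiguity degree} $\deg(H)$ is the least integer $r \geq 0$ for which there are a finite set $F \subseteq H$ and a constant $C$ with the following property. For every weight $p$ there is a map $H \times H \to F$, $(a,b) \mapsto f_{a,b}$, such that
\[
\abs{\{a \in H_p(n) : a f_{a,b} b = w \text{ for some } b \in H\}} \leq Cn^r \quad \text{for all } w \in H,\ n \in \N.
\]
If there is no such $r$, we put $\deg(H) = \infty$.
\end{definition}

\begin{proposition}\label{PropDegreeToAmbiguity}
Let $H$ be a subgroup of a group with a finite generating set $X$, and let $N \unlhd H$ satisfy $\deg(H/N) \leq r$. Then $H$ has a relative ambiguity function of order $O(n^r\beta^X_N(2n))$.
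\end{proposition}
\begin{proof}
Choose $s \in \N$ such that $h \mapsto 2^{-s(\abs{h}_X+1)}$ is a weight on $H$, and let $p$ be its push-forward to $Q = H/N$. The image of $B^X_H(n)$ lies in $Q_p(2sn)$. Apply Definition~\ref{DefDegree} to $Q$ and $p$, choose a lift $\tilde f \in H$ of each $f \in F$, and put $\Psi(a,b) = a \tilde{f}_{\bar a,\bar b}\, b$, where bars denote images in $Q$.

Suppose that $\Psi(a,b)$ is given and that $\abs{a}_X \leq n$. There are at most $C(2sn)^r$ possibilities for $\bar a$, then at most $\beta^X_N(2n)$ for $a$, and then at most $\abs{F}$ for $b$. So $\Phi(h,k) = \Psi(k^{-1},h^{-1})^{-1}$ is a concatenation map with the required bound.
\end{proof}

\begin{lemma}\label{LemmaExtension}
Finite groups have ambiguity degree $0$. For $N \unlhd H$ we have $\deg(H) \leq \deg(N) + \deg(H/N)$. If $N$ is finite, then $\deg(H/N) = \deg(H)$.
\end{lemma}
\begin{proof}
The first claim is clear. Let $Q = H/N$ and choose a set-theoretic section $s \colon Q \to H$. Suppose that $N$ and $Q$ have finite degree, and let $p$ be a weight on $H$. Let $f^Q$ be the map that Definition~\ref{DefDegree} provides for the push-forward of $p$ to $Q$. For $q \in Q$, let $f^q$ be the map that it provides for the weight $x \mapsto p(s(q)x)$ on $N$. Given $a,b \in H$, put $e = s(f^Q_{\bar a,\bar b})$, write $a = s(\bar a)x$ and $eb = y\,s(\bar e \bar b)$ with $x,y \in N$, and set $f_{a,b} = f^{\bar a}_{x,y}\,e$. These elements lie in a finite set that does not depend on $p$.

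Let $w = af_{a,b}b$ be given, with $a \in H_p(n)$. Since $\bar w = \bar a f^Q_{\bar a,\bar b} \bar b$, there are $O(n^{\deg(Q)})$ possibilities for $\bar a$. Each of them determines
\[
x f^{\bar a}_{x,y}\, y = s(\bar a)^{-1}\, w\, s(\bar a^{-1}\bar w)^{-1},
\]
and so leaves $O(n^{\deg(N)})$ possibilities for $x$. This proves the second claim.

Now let $N$ be finite and $\deg(H) < \infty$. Transport a given weight on $Q$ to $s(Q) \subseteq H$, and use the image of $f_{s(a),s(b)}$ as the connecting piece for $a,b \in Q$. Every element of $Q$ has $\abs{N}$ preimages, so this shows $\deg(Q) \leq \deg(H)$.
\end{proof}

A single action of $H$ will usually allow us to recover $a$ from $afb$ only up to an error in some infinite set $W$. We now explain how to combine several such partial results.

\begin{definition}\label{DefLocator}
Let $W \subseteq H$ and let $D,r \geq 0$ be integers. A finite set $F \subseteq H$ is a \emph{$(W,D,r)$-locator} if there is a constant $C$ such that, for every weight $p$, some triples $(a,f,b) \in H \times F \times H$ can be declared \emph{good} so that the following hold.
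\begin{enumerate}
\item[\rm{1)}] For all $a,b \in H$, the triple $(a,f,b)$ is good for all but at most $D$ elements $f \in F$.
\item[\rm{2)}] For all $w \in H$ and $n \in \N$, the set of those $a \in H_p(n)$ that occur in a good triple $(a,f,b)$ with $afb = w$ is a union of at most $Cn^r$ sets $A$ with $A^{-1}A \subseteq W$.
\end{enumerate}
\end{definition}

For example, every singleton is an $(H,0,0)$-locator.

\begin{lemma}\label{LemmaCombination}
For $1 \leq j \leq s$ let $F_j$ be a $(W_j,D_j,r_j)$-locator with
\begin{equation}\label{EqSizes}
\abs{F_j} > D_j \abs{F_1} \cdots \abs{F_{j-1}}.
\end{equation}
Suppose that for every choice of elements $f_j \in F_j$ the set
\begin{equation}\label{EqIntersection}
\bigcap_{j=1}^{s}\, (f_j \cdots f_1)^{-1}\, W_j\, (f_j \cdots f_1)
\end{equation}
is finite. Then $\deg(H) \leq r_1 + \cdots + r_s$.
\end{lemma}
\begin{proof}
Fix the good triples for each $F_j$ and each weight. Let $p$ be a weight and let $a,b \in H$. We choose $f_s,\ldots,f_1$ in this order. Once $c_j = f_s \cdots f_{j+1}$ is defined, where $c_s = 1$, inequality~\eqref{EqSizes} lets us pick $f_j \in F_j$ such that $(ac_j,f_j,eb)$ is good for the weight $x \mapsto p(xc_j^{-1})$ for every $e \in F_{j-1} \cdots F_1$. We put $f_{a,b} = f_s \cdots f_1$.

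Now fix $w$, $n$ and a tuple $(f_1,\ldots,f_s)$, and let $f = f_s \cdots f_1$. Consider the pairs $(a,b) \in H_p(n) \times H$ that lead to this tuple and satisfy $afb = w$. For every $j$, the element $ac_j$ is the first entry of a good triple with product $w$. Intersecting the $s$ coverings from Definition~\ref{DefLocator}, we cover the elements $a$ by $O(n^{r_1+\cdots+r_s})$ sets on each of which $(ac_j)^{-1}(a'c_j) \in W_j$ for all $j$. This means that $(af)^{-1}(a'f)$ lies in~\eqref{EqIntersection}. So the cardinalities of these sets are bounded independently of $p$, $w$ and $n$.
\end{proof}

\section{Hyperbolic spaces}\label{SecHyperbolic}

We start with the halving argument. It will also be applied to projective spaces, so we formulate it abstractly. Let $Z$ be a set with a symmetric function $Z \times Z \to (-\infty,\infty]$, written $(y.z)$, such that for some $\delta \geq 0$
\begin{equation}\label{EqGromov}
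(x.y) \geq \min\{(x.z),(z.y)\} - \delta \quad \text{for all } x,y,z \in Z.
\end{equation}
Fix $E \geq 0$ and an integer $\sigma > E + 2\delta$. Given a map $x \colon H \to Z$ and a weight $p$ on $H$, let $m_z(t)$ be the total weight of the set $\{a \in H : (x(a).z) \geq t\}$. This is a non-increasing function of $t \in \R$. We call $t$ a \emph{jump at $z$} if
\[
m_z(t-\sigma) \geq 2\, m_z(t+\sigma).
\]

\begin{lemma}\label{LemmaJump}
In this situation the following hold.
\begin{enumerate}
\item[\rm{1)}] If $y,z,z' \in Z$ satisfy $(y.z),(y.z') \geq t-E$ and $(z.z') \leq t+E$, then $t$ is a jump at $z$ or at $z'$.
\item[\rm{2)}] Fix $z \in Z$ and $n \in \N$. Consider the jumps $t$ at $z$ such that $(x(a).z) \geq t-E$ for some $a \in H_p(n)$. Their integer parts take at most $(2\sigma+1)(n+1)$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
1) No element $a$ is counted by both $m_z(t+\sigma)$ and $m_{z'}(t+\sigma)$, since otherwise $(z.z') \geq t+\sigma-\delta > t+E$. On the other hand $(z.z') \geq t-E-\delta$. So an element that is counted by one of them satisfies $(x(a).z),(x(a).z') \geq t-E-2\delta > t-\sigma$. Thus both $m_z(t-\sigma)$ and $m_{z'}(t-\sigma)$ are at least $m_z(t+\sigma)+m_{z'}(t+\sigma)$, and the smaller summand gives a jump.

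2) Otherwise $n+2$ distinct integer parts are congruent modulo $2\sigma+1$. We obtain jumps $t_0 < \cdots < t_{n+1}$ of the given kind with $t_{i+1}-t_i > 2\sigma$. Then $m_z(t_i-\sigma) \geq 2m_z(t_{i+1}-\sigma)$ for all $i \leq n$, while $m_z(t_{n+1}-\sigma) \geq 2^{-n}$. Hence $m_z(t_0-\sigma) \geq 2$, which is impossible.
\end{proof}

Now let $H$ act by isometries on a geodesic hyperbolic space $(\Omega,d)$ with base point $o$. We write $\abs{g} = d(o,go)$ and $(g.h) = \frac12(\abs{g}+\abs{h}-\abs{g^{-1}h})$. Then~\eqref{EqGromov} holds on $Z = H$ for some $\delta$, and we have
\begin{equation}\label{EqIdentities}
(g.gh) = \abs{g} - (g^{-1}.h) \quad \text{and} \quad (ag.ah) \leq \abs{a} + (g.h).
\end{equation}
Two loxodromic elements are \emph{independent} if they have no common fixed point in $\partial\Omega$.

\begin{proposition}\label{PropHyperbolicLocator}
Suppose that $H$ contains two independent loxodromic elements. For every $m \in \N$ there is an $\varepsilon > 0$ with the following property. For every $R$ there is a set $F$ of $m$ elements, each with $\abs{f} \geq R$, that is a $(W,3,1)$-locator for
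\[
W = \{g \in H : \abs{g} \leq \varepsilon \text{ and } \abs{f^{-1}gf} \leq \varepsilon \text{ for some } f \in F\}.
\]
\end{proposition}
\begin{proof}
Conjugating one of the two elements by suitable powers of the other gives pairwise independent loxodromic elements $g_1,\ldots,g_m$. There is a constant $A \geq 0$ such that $(g_i^k.g_j^k) \leq A$ for all $i \neq j$ and $k \in \Z$. Put $E = A+2\delta$ and $\varepsilon = 1+4E+2\delta$. Let $F = \{g_1^k,\ldots,g_m^k\}$, where $k$ is so large that $\abs{f} > \max\{R,2E\}$ for all $f \in F$.

Given $a,b \in H$, call $f \in F$ \emph{aligned} if $(a^{-1}.f) \leq A+\delta$ and $(f^{-1}.b) \leq A+\delta$. By~\eqref{EqGromov}, each of these two inequalities fails for at most one $f$. If $f$ is aligned, then $(f.fb) > E$ by~\eqref{EqIdentities}. Since
\[
A+\delta \geq (a^{-1}.f) \geq \min\{(a^{-1}.fb),(fb.f)\} - \delta,
\]
we get $(a^{-1}.fb) \leq E$. The same argument for the triple $(b^{-1},f^{-1},a^{-1})$ gives $((af)^{-1}.b) \leq E$. By~\eqref{EqIdentities} this means
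\begin{equation}\label{EqAligned}
(a.afb) \geq \abs{a}-E \quad \text{and} \quad (af.afb) \geq \abs{af}-E.
\end{equation}
If $f' \neq f$ is aligned as well, then
\[
A \geq (f.f') \geq \min\{(f.fb),(fb.f'b),(f'b.f')\} - 2\delta.
\]
Hence $(fb.f'b) \leq E$, and therefore $(afb.af'b) \leq \abs{a}+E$.

Let $p$ be a weight. We use Lemma~\ref{LemmaJump} with $x(a) = a$, and we declare $(a,f,b)$ good if $f$ is aligned and $\abs{a}$ is a jump at $afb$. By part 1) of that lemma, at most one aligned $f$ fails to give a good triple. So there are at most three exceptions for each pair $(a,b)$.

Fix $w$ and $n$, and sort the good triples with $afb = w$ and $a \in H_p(n)$ by $f$ and by the integer part of $\abs{a}$. By~\eqref{EqAligned} and part 2) of Lemma~\ref{LemmaJump}, there are at most $m(2\sigma+1)(n+1)$ classes. Let $a,a'$ come from the same class. From~\eqref{EqAligned} and~\eqref{EqGromov} we get $(a.a') \geq \min\{\abs{a},\abs{a'}\}-E-\delta$, so that $\abs{a^{-1}a'} \leq 1+2E+2\delta$. As $\abs{af} = \abs{a}+\abs{f}-2(a^{-1}.f)$, the numbers $\abs{af}$ and $\abs{a'f}$ differ by at most $1+2E$. The second inequality in~\eqref{EqAligned} now gives $\abs{(af)^{-1}a'f} \leq \varepsilon$ in the same way. Thus $a^{-1}a' \in W$.
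\end{proof}

Recall that an isometric action is \emph{acylindrical} if for every $\varepsilon$ there are $R$ and $C$ such that any two points at distance at least $R$ are both moved by at most $\varepsilon$ by no more than $C$ group elements. A group is \emph{acylindrically hyperbolic} if it has an acylindrical action on a geodesic hyperbolic space with two independent loxodromic elements, see~\cite[Theorem~1.1]{Osi16}. Products of spaces carry the maximum metric.

\begin{theorem}\label{TheoremHyperbolic}
If $H$ is acylindrically hyperbolic, then $\deg(H) \leq 1$. If $H$ acts on geodesic hyperbolic spaces $\Omega_1,\ldots,\Omega_k$, with two independent loxodromic elements on each, and the action on $\prod_i \Omega_i$ is acylindrical, then $\deg(H) \leq 2k$.
\end{theorem}
\begin{proof}
In the first case apply Proposition~\ref{PropHyperbolicLocator} with $m = 4$ and with the constant $R$ that acylindricity provides for $\varepsilon$. Every element of $W$ moves $o$ and some $fo$ by at most $\varepsilon$. So $W$ is finite, and Lemma~\ref{LemmaCombination} applies with $s = 1$.

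In the second case we take $s = 2k+1$ and $F_{k+1} = \{u\}$, where $u$ is still to be chosen. For $1 \leq i \leq k$ let $F_i$ and $F_{k+1+i}$ be locators that come from the action on $\Omega_i$. We can choose them so that~\eqref{EqSizes} holds, and this choice does not depend on $u$. Let $g$ lie in~\eqref{EqIntersection} and put $h = (f_k \cdots f_1)g(f_k \cdots f_1)^{-1}$. The conditions with $j \leq k$ bound the distance by which $h$ moves the base point $o$ of $\prod_i \Omega_i$. The conditions with $j \geq k+2$ do the same for $uhu^{-1}$. Both bounds are independent of $u$. So $h$ moves $o$ and $u^{-1}o$ by a bounded amount, and~\eqref{EqIntersection} is finite if we choose $u$ with $d(o,u^{-1}o)$ large enough.
\end{proof}

\section{Linear groups}\label{SecLinear}

Our next aim is to show that a linear group over a finitely generated ring has finite ambiguity degree modulo its solvable radical. Each absolute value will provide locators, so we first look for enough absolute values.

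Let $R$ be a finitely generated integral domain with field of fractions $K$. By a \emph{place} we mean an embedding $v \colon \overline{K} \to k$, where $k$ is $\C$ or the algebraic closure of a complete discretely valued field. It induces an absolute value $\abs{\cdot}_v$ on $\overline{K}$. The following lemma is a variant of the discrete embeddability of finitely generated fields~\cite{GHW05}. The order of its quantifiers is important for us.

\begin{lemma}\label{LemmaRing}
There is a finite set $S_0$ of places with the following property. For every $C_0$ there is a finite set $S_1$ of places such that, for every $C_1$, only finitely many $x \in R$ satisfy $\abs{x}_v \leq C_0$ for all $v \in S_0$ and $\abs{x}_v \leq C_1$ for all $v \in S_1$.
\end{lemma}
\begin{proof}
By Noether normalization, the elements of $R$ are integral over a polynomial ring $R_0 = \Lambda[t_1,\ldots,t_m] \subseteq K$, where $\Lambda$ is $\F_p$ or $\Z[1/q]$ for some $q \in \N$. The field $K$ has finite degree over the field of fractions $K_0$ of $R_0$. Since $R_0$ is integrally closed, the minimal polynomial of $x \in R$ over $K_0$ has coefficients in $R_0$. An embedding $K_0 \to k$ has finitely many extensions to $K$, each of which extends to a place. A bound for $x$ at these places bounds the roots, and hence the coefficients, of the minimal polynomial in $k$. It therefore suffices to treat $R = R_0$.

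Let $S_0$ consist of one place with $\abs{x}_v = 2^{\deg x}$ on $R_0$, or let it be empty if $m = 0$. The bound $C_0$ confines $x$ to the $\Lambda$-span of finitely many monomials $\mu_1,\ldots,\mu_s$. This finishes the proof if $\Lambda = \F_p$. Otherwise let $k_0$ be $\R$ or $\Q_p$ with $p \mid q$. Choose $\tau_1,\ldots,\tau_s \in k_0^m$ whose $ms$ coordinates are algebraically independent over $\Q$. Evaluation at $\tau_j$ extends to a place, and the matrix $(\mu_i(\tau_j))$ is invertible. Let $S_1$ consist of these places, for all such $k_0$. Then $C_1$ bounds the coefficients of $x$ in every $k_0$, which leaves finitely many values in $\Z[1/q]$.
\end{proof}

Let $\bG$ be a connected, simply connected, semisimple group over $\overline{K}$ of rank $r \geq 1$. Fix a maximal torus $T$, simple roots $\alpha_1,\ldots,\alpha_r$ and the fundamental weights $\chi_1,\ldots,\chi_r$. Let $U^-$ be the unipotent group generated by the negative root groups. Let $\rho_i \colon \bG \to \GL(V_i)$ be irreducible with highest weight $\chi_i$, and put $d_i = \dim V_i$. We fix a basis of weight vectors in $V_i$ that starts with a highest weight vector $e_i$.

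Fix a place $v$ and extend scalars to $k$. The norm $\norm{\cdot}$ of a vector or matrix is the largest absolute value of an entry. A subset of $\bG(k)$ is \emph{bounded}, or \emph{$v$-bounded}, if every regular function is bounded on it. There is a bounded subgroup $\cK \leq \bG(k)$ for which we have the Cartan and Iwasawa decompositions
\[
\bG(k) = \cK\, T^+ \cK = T(k)\, U^-(k)\, \cK, \quad T^+ = \{t \in T(k) : \abs{\alpha_i(t)}_v \geq 1 \text{ for all } i\},
\]
see~\cite[\S 8]{Ste68}. In the non-archimedean case $\cK$ is the group of integral points of the Chevalley model, and one applies the decompositions over the finite extensions of the discretely valued field. For $g \in \bG(k)$ we put
\[
\lambda_i(g) = \log\norm{\rho_i(g)} \quad \text{and} \quad \gamma_i(g) = 2\lambda_i(g) - \log\norm{\Lambda^2\rho_i(g)}.
\]
The next lemma is a version of the coarse injectivity that underlies the generic product in~\cite{Qui02}.

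\begin{lemma}\label{LemmaRigidity}
For every $E \geq 0$ there is a bounded set $W \subseteq \bG(k)$ with the following property. Suppose that $w = ac = a'c'$ in $\bG(k)$ and that for all $i$
\[
\lambda_i(a)+\lambda_i(c) \leq \lambda_i(w)+E, \quad \lambda_i(a')+\lambda_i(c') \leq \lambda_i(w)+E, \quad \abs{\gamma_i(a)-\gamma_i(a')} \leq 1.
\]
Then $a^{-1}a' \in W$.
\end{lemma}
\begin{proof}
The weight $\chi_i$ has multiplicity one in $V_i$, its reflection $\chi_i-\alpha_i$ is a weight, and all other weights arise from $\chi_i-\alpha_i$ by subtracting simple roots. For $g \in \cK t\cK$ with $t \in T^+$ we therefore have
\[
\lambda_i(g) = \log\abs{\chi_i(t)}_v + O(1) \quad \text{and} \quad \gamma_i(g) = \log\abs{\alpha_i(t)}_v + O(1).
\]
The fundamental weights are rational combinations of the simple roots, so our assumption implies $\lambda_i(a) = \lambda_i(a')+O(1)$ for all $i$.

Multiplying $a,a'$ on the left and $c,c'$ on the right by elements of $\cK$, and increasing $E$, we may assume that $w \in T^+$. Write $a = tu\kappa$ with $t \in T(k)$, $u \in U^-(k)$ and $\kappa \in \cK$. Then $\kappa c = u^{-1}t^{-1}w$. The first coordinate of $\rho_i(u^{\pm1})e_i$ is $1$. Applying $tu$ and $\kappa c$ to $e_i$, we obtain
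\begin{align*}
\lambda_i(a) &\geq \log\abs{\chi_i(t)}_v - O(1),\\
\lambda_i(c) &\geq \lambda_i(w) - \log\abs{\chi_i(t)}_v + \log\norm{\rho_i(u^{-1})e_i} - O(1),
\end{align*}
where the last logarithm is non-negative. Together with $\lambda_i(a)+\lambda_i(c) \leq \lambda_i(w)+E$ this forces
\[
\log\abs{\chi_i(t)}_v = \lambda_i(a)+O(1) \quad \text{and} \quad \norm{\rho_i(u^{-1})e_i} = O(1).
\]
The orbit map $U^- \to \bigoplus_i V_i$ of the vector $(e_i)_i$ is injective, since the common stabilizer of the lines $ke_i$ is the Borel subgroup opposite to $U^-$. Its image is closed by the Kostant--Rosenlicht theorem~\cite[4.10]{Bor91}. A bijective orbit map is finite over a dense open set, and hence everywhere by homogeneity. So every regular function on $U^-$ is integral over the ring generated by the coordinates of the orbit map. It follows that $u^{-1}$, and thus $u$, lies in a fixed bounded set.

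The same holds for $a' = t'u'\kappa'$. Moreover $\log\abs{\chi_i(t^{-1}t')}_v = O(1)$ for all $i$, so $t^{-1}t'$ lies in a fixed bounded set. Hence so does $a^{-1}a' = \kappa^{-1}u^{-1}t^{-1}t'u'\kappa'$.
\end{proof}

Let $\Gamma \leq \bG(\overline{K})$ be Zariski dense. We call a finite set $F \subseteq \Gamma$ \emph{generic} if, for every $i$, any at most $d_i^2$ distinct elements of $F$ have linearly independent images in $\End(V_i)$. Such sets play the role of the finite sets of Abels, Margulis and Soifer~\cite{AMS95}.

\begin{lemma}\label{LemmaGeneric}
There are arbitrarily large generic sets. For every generic set $F$ and every place there is a $c > 0$ such that, for all $i$ and all matrices $P,Q$ over $k$ of matching sizes, the inequality $\norm{P\rho_i(f)Q} \geq c\norm{P}\norm{Q}$ fails for fewer than $d_i^2$ elements $f \in F$.
\end{lemma}
\begin{proof}
By Burnside's theorem, the preimage in $\bG$ of a proper subspace of $\End(V_i)$ is a proper closed subset. As $\bG$ is irreducible, finitely many such sets cannot cover $\Gamma$. So every generic set can be enlarged. For the second claim, note that some matrix unit $I \in \End(V_i)$ satisfies $\norm{PIQ} = \norm{P}\norm{Q}$. Any $d_i^2$ of the matrices $\rho_i(f)$ form a basis, and only finitely many coefficients occur when we expand the matrix units in these bases.
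\end{proof}

\begin{proposition}\label{PropLinearLocator}
Let $D = 3\sum_i d_i^2$. For every place $v$, every generic set $F$ is a $(W,D,r)$-locator in $\Gamma$ for some $v$-bounded set $W$.
\end{proposition}
\begin{proof}
For non-zero $y,z \in V_i$ put
\[
(y.z) = -\log\frac{\norm{y \wedge z}}{\norm{y}\norm{z}}.
\]
If $z_j$ is a largest coordinate of $z$, then the identity $z_j\, x \wedge y = x_j\, z \wedge y + (z_jx-x_jz) \wedge y$ gives
\begin{equation}\label{EqWedge}
\norm{z}\norm{x \wedge y} \leq \norm{x}\norm{z \wedge y} + 2\norm{y}\norm{x \wedge z}.
\end{equation}
So~\eqref{EqGromov} holds on $V_i \setminus \{0\}$ with $\delta = \log 3$. For $a \in \Gamma$ let $x_i(a)$ be a column of $\rho_i(a)$ of largest norm, and put $z_i(a) = \rho_i(a)e_i$. We claim that there is an $E$ such that, for all $i$, all $a,b \in \Gamma$ and all non-zero $z \in V_i$, each of the inequalities
\begin{align}
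\lambda_i(a)+\lambda_i(fb) &\leq \lambda_i(afb)+E, \label{EqAdditive}\\
(x_i(a).z_i(afb)) &\geq \gamma_i(a)-E, \label{EqClose}\\
(z.z_i(afb)) &\leq \gamma_i(a)+E \label{EqSpread}
\end{align}
fails for fewer than $d_i^2$ elements $f \in F$.

For~\eqref{EqAdditive} this is Lemma~\ref{LemmaGeneric}, because $\lambda_i(fb) = \lambda_i(b)+O(1)$. For the other two put $g = \rho_i(a)$, $y = z_i(b)$ and $z_f = z_i(afb) = g\rho_i(f)y$. Since $x_i(a)$ is the image of a basis vector under $g$, every $f \in F$ satisfies
\[
\norm{x_i(a) \wedge z_f} = O(\norm{\Lambda^2g}\norm{y}) \quad \text{and} \quad \norm{z_f} = O(\norm{g}\norm{y}).
\]
We have $\norm{x_i(a)} = \norm{g}$, and $\norm{z_f} \geq c\norm{g}\norm{y}$ with fewer than $d_i^2$ exceptions. This gives~\eqref{EqClose}. Next let $P$ be the matrix of the map $\xi \mapsto z \wedge g\xi$. Applying~\eqref{EqWedge} to pairs of columns of $g$ shows that $\norm{z}\norm{\Lambda^2g} \leq 3\norm{g}\norm{P}$. So, with fewer than $d_i^2$ exceptions,
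\[
\norm{z \wedge z_f} = \norm{P\rho_i(f)y} \geq \frac{c\,\norm{z}\norm{\Lambda^2g}\norm{y}}{3\norm{g}}.
\]
This gives~\eqref{EqSpread} and proves the claim.

Let $p$ be a weight on $\Gamma$. We use Lemma~\ref{LemmaJump} with the maps $x_i$. Declare $(a,f,b)$ good if, for every $i$, the inequalities~\eqref{EqAdditive} and~\eqref{EqClose} hold and $\gamma_i(a)$ is a jump at $z_i(afb)$. Fix $a$, $b$ and $i$. Suppose that some $f_0$ satisfies~\eqref{EqClose}, but that $\gamma_i(a)$ is not a jump at $z = z_i(af_0b)$. Then part 1) of Lemma~\ref{LemmaJump} gives a jump at $z_i(afb)$ for every $f$ that satisfies~\eqref{EqClose} and~\eqref{EqSpread} for this $z$. If there is no such $f_0$, then every $f$ that satisfies~\eqref{EqClose} gives a jump. In both cases the index $i$ excludes at most $3d_i^2$ elements of $F$, which proves the first condition of Definition~\ref{DefLocator}.

For fixed $w$ and $n$, sort the elements $a$ in the second condition by the integer parts of $\gamma_1(a),\ldots,\gamma_r(a)$. By part 2) of Lemma~\ref{LemmaJump}, applied at the points $z_i(w)$, there are at most $(2\sigma+1)^r(n+1)^r$ classes. Within each class Lemma~\ref{LemmaRigidity} applies with $c = fb$.
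\end{proof}

\begin{theorem}\label{TheoremLinear}
Let $H \leq \GL_d(R)$, where $R$ is a finitely generated integral domain, and let $N$ be the solvable radical of $H$. Then $\deg(H/N) < \infty$. If $H$ has no infinite abelian normal subgroup, then $\deg(H) < \infty$.
\end{theorem}
\begin{proof}
Let $\mathbf{L}$ be the identity component of the Zariski closure of $H$, and let $N_0$ be the intersection of $H$ with the radical of $\mathbf{L}$. This radical contains the identity component of the closure of $N$, so $N_0$ is a subgroup of finite index in $N$. The group $\Gamma' = (H \cap \mathbf{L})/N_0$ is Zariski dense in the semisimple quotient $\bG'$ of $\mathbf{L}$. By Lemma~\ref{LemmaExtension} it suffices to show that $\deg(\Gamma') < \infty$, and we may assume that $\bG' \neq 1$. Embed $\bG'$ into some $\GL_{d'}$. After adjoining to $R$ the finitely many coefficients of the morphism $\mathbf{L} \to \GL_{d'}$, we have $\Gamma' \leq \GL_{d'}(R)$. Let $\pi \colon \bG \to \bG'$ be the simply connected cover. Then $\Gamma = \pi^{-1}(\Gamma')$ is Zariski dense in $\bG$, and $\deg(\Gamma) = \deg(\Gamma')$.

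Let $S_0 = \{v_1,\ldots,v_m\}$ be as in Lemma~\ref{LemmaRing}. Choose generic sets $F_1,\ldots,F_m \subseteq \Gamma$ that satisfy~\eqref{EqSizes} with $D_j = D$. By Proposition~\ref{PropLinearLocator}, each $F_j$ is a $(W_j,D,r)$-locator with $W_j$ bounded at $v_j$. So there is a $C_0$ that bounds the entries of $\pi(g)$ at $v_j$ whenever $j \leq m$ and $g \in (f_j \cdots f_1)^{-1}W_j(f_j \cdots f_1)$ with $f_i \in F_i$. Only now do we choose $S_1 = \{v_{m+1},\ldots,v_s\}$ for this $C_0$, and we continue the sequence with locators $F_{m+1},\ldots,F_s$ for these places. If $g$ lies in~\eqref{EqIntersection}, then the entries of $\pi(g)$ are bounded by $C_0$ on $S_0$ and by some fixed $C_1$ on $S_1$. Hence~\eqref{EqIntersection} is finite, and Lemma~\ref{LemmaCombination} gives $\deg(\Gamma) \leq rs$.

For the last claim it remains to see that $N$ is finite. Otherwise the intersection of $N$ with the identity component of its closure is non-trivial. All terms of the derived series of this intersection have connected closure. So the last non-trivial term is an infinite abelian normal subgroup of $H$.
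\end{proof}

\section{Existence of the growth rate}\label{SecExistence}

We can now assemble the positive results from the introduction.

\begin{proof}[Proof of Theorem~\ref{IntroMain}]
By Theorems~\ref{TheoremHyperbolic} and~\ref{TheoremLinear} every factor of the series has finite ambiguity degree, and the acylindrically hyperbolic ones have degree at most $1$. By Lemma~\ref{LemmaExtension}, the degree of $H$, respectively of $H/N$, is at most the sum $r$ of these degrees. All claims now follow from Proposition~\ref{PropDegreeToAmbiguity} and part 1) of Lemma~\ref{LemmaAmbiguity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroAmbiguity}]
The upper bound follows from Theorem~\ref{TheoremLinear} and Proposition~\ref{PropDegreeToAmbiguity}. The lower bound is part 2) of Lemma~\ref{LemmaAmbiguity}.
\end{proof}

The following case will be needed for mapping class groups.

\begin{corollary}\label{CorollarySubdirect}
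Let $H$ be a subgroup of a product of $k$ acylindrically hyperbolic groups that surjects onto every factor. Then $\deg(H) \leq k$. In particular $H$ is growth regular.
\end{corollary}
\begin{proof}
Let $H_j$ be the kernel of the projection to the first $j$ factors. Then $H_{j-1}/H_j$ is isomorphic to a normal subgroup of the $j$th factor. It is therefore finite or acylindrically hyperbolic~\cite[Corollary~1.5]{Osi16}, and we argue as in the proof of Theorem~\ref{IntroMain}.
\end{proof}

\section{Non-existence of the growth rate}\label{SecNonExistence}

In this section we construct overgroups from length functions, as was done for cyclic subgroups in~\cite{DO15,Ols17}. A \emph{length function} on $H$ is a symmetric subadditive function $\ell \colon H \to \N \cup \{0\}$ that vanishes exactly at $1$ and for which $\beta^\ell(n) = \abs{\{h : \ell(h) \leq n\}}$ grows at most exponentially. Every countable group has one, since it embeds into a finitely generated group.

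\begin{theorem}[Olshanskii~\cite{Ols99}]\label{TheoremOlshanskii}
For every length function $\ell$ on a group $H$ there are a group $G \geq H$ with a finite generating set $X$ and a $C \in \N$ such that $\ell(h)/C \leq \abs{h}_X \leq C\ell(h)$ for all $h \in H$.
\end{theorem}

Fix a length function $\ell_0$ on $H$ and symmetric sets $A_n \subseteq H$ with $2^n \leq \abs{A_n} \leq 4^n$ for $n \in \N$. Let $L \in \N$ and $J \subseteq \N$. We regard every $h \neq 1$ as a letter of cost $L\ell_0(h)$, and every element of $A_n$ with $n \in J$ as a further letter of cost $n$. Let $\ell_{L,J}(h)$ be the least total cost of a word that represents $h$.

\begin{lemma}\label{LemmaCriterion}
Suppose that there are numbers $\varepsilon_L$ tending to $0$ such that
\[
\limsup_{n \to \infty} \tfrac1n \log_2 \beta^{\ell_{L,J}}(n) \leq \varepsilon_L \quad \text{for every $L$ and every finite } J.
\]
Then $H$ embeds into an acylindrically hyperbolic group with a finite generating set $X$ such that $\sqrt[n]{\beta^X_H(n)}$ diverges. Moreover the restriction of $\abs{\cdot}_X$ to $H$ is bi-Lipschitz equivalent to some $\ell_{L,J}$.
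\end{lemma}
\begin{proof}
For each $L$ choose $J_L = \{n_1 < n_2 < \cdots\}$ inductively, with $n_1 \geq L$. We take $n_{k+1}$ so large that the ball of radius $n_{k+1}-1$ for $\ell_{L,\{n_1,\ldots,n_k\}}$ has at most $2^{(\varepsilon_L+1/k)n_{k+1}}$ elements. All later letters cost at least $n_{k+1}$, so they do not change this ball. Thus $\ell_L = \ell_{L,J_L}$ satisfies
\[
\liminf_{n \to \infty} \tfrac1n \log_2 \beta^{\ell_L}(n) \leq \varepsilon_L \quad \text{and} \quad \limsup_{n \to \infty} \tfrac1n \log_2 \beta^{\ell_L}(n) \geq 1.
\]
To make the constant in Theorem~\ref{TheoremOlshanskii} independent of $L$, we apply that theorem to $\bigoplus_{L \in \N} H$ with $\ell((h_L)_L) = \sum_L \ell_L(h_L)$. Letters of cost $m$ occur only in the summands with $L \leq m$, so there are at most $c^m$ of them for some constant $c$. Hence there are at most $(2c)^n$ words of cost $n$, and $\ell$ is a length function.

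For the $L$th summand, the lower limit of $\frac1n\log_2\beta^X_H(n)$ is at most $C\varepsilon_L$ and the upper limit is at least $1/C$. So they differ when $L$ is large. Finally we replace $G$ by $G \ast \Z$ and add a generator of $\Z$ to $X$, which does not change word lengths in $G$.
\end{proof}

\begin{proposition}\label{PropAbelian}
Let $M$ be an infinite abelian normal subgroup of a countable group $H$. Suppose that $M \cong \Z^d$, or that $H \leq \GL_d(R)$ for a finitely generated subring $R$ of a global field $K$. Then $H$ is not growth regular.
\end{proposition}
\begin{proof}
In the first case let $\norm{h}$ be the operator norm of conjugation by $h$ on $\Z^d$. In the second case $R$ lies in the ring of $S$-integers, for a non-empty finite set $S$ of absolute values of $K$ that includes the archimedean ones. We extend them to $\overline{K}$, and we let $\norm{h}$ be the largest of the operator norms of a matrix $h$ with respect to the corresponding maximum norms. The $S$-integers are discrete in $\prod_{v \in S} K_v$. So there is a $c$ such that, for all $t \geq 2$, at most $t^c$ elements $h \in H$ satisfy $\norm{h} \leq t$.

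In both cases choose a length function $\ell_0$ with
\begin{equation}\label{EqNormLength}
\norm{h} \leq 2^{\ell_0(h)} \quad \text{for all } h \in H.
\end{equation}
For instance, add $\lceil \log_2\max\{\norm{h},\norm{h^{-1}}\} \rceil$ to any length function. Choose the sets $A_n$ inside $M$. Let $J$ be finite and put $A = \bigcup_{j \in J} A_j$. An element of $\ell_{L,J}$-length at most $n$ has the form $m_1 \cdots m_k h$, where
\[
k \leq n, \quad m_i = h_ia_ih_i^{-1}, \quad a_i \in A, \quad \ell_0(h) \leq n/L, \quad \ell_0(h_i) \leq n/L.
\]
There are at most $\beta^{\ell_0}(\lfloor n/L \rfloor)$ choices for $h$. By Lemma~\ref{LemmaCriterion} it suffices to bound the number of products $m_1 \cdots m_k$ by a polynomial in $n$ times $2^{c'n/L}$, where $c'$ depends on neither $J$ nor $L$. In the first case this is clear, because the product is a vector of norm $O(n2^{n/L})$.

In the second case let $m_i = s_iu_i$ be the Jordan decomposition over $\overline{K}$. The semisimple and unipotent parts of all elements of $M$ commute with each other. In particular the semisimple parts are simultaneously diagonalizable. Since $s_i$ has the same eigenvalues as $a_i$, it lies in a fixed set of at most $d!\abs{A}$ commuting matrices. So $s_1 \cdots s_k$ takes only polynomially many values in $n$. Two products $m_1 \cdots m_k$ with the same semisimple part differ by an element $u \in H$ that is a product of at most $2n$ matrices $1+x$, where the $x$ are commuting nilpotent matrices of norm $O(4^{n/L})$. Any product of $d$ such $x$ vanishes. Expanding the product gives $\norm{u} = O(n^d4^{dn/L})$. So there are $O(n^{cd}4^{cdn/L})$ possibilities for $u$, where only the implied constant depends on $J$.
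\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroCharacterization}]
The linear case follows from Theorem~\ref{IntroMain} and Proposition~\ref{PropAbelian}.

Let $H$ be a subgroup of a mapping class group. Abelian subgroups of mapping class groups are finitely generated~\cite{BLM83}. So if $H$ has an infinite abelian normal subgroup, then it has a normal subgroup $\Z^d$ with $d \geq 1$, and Proposition~\ref{PropAbelian} applies.

For the converse we use the reduction theory in~\cite[Chapter~7]{Iva92}. It provides an $H$-invariant, possibly empty multicurve and a normal subgroup $H' \unlhd H$ of finite index that preserves every complementary component. The image of $H'$ in the mapping class group of each component is trivial or contains a pseudo-Anosov element. The elements of $H'$ that are trivial on all components are products of Dehn twists about the multicurve. The actions on the curve graphs are acylindrical~\cite{Bow08}, so each image is virtually cyclic or acylindrically hyperbolic.

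Let $N \leq H'$ be the kernel of the map to the product of the acylindrically hyperbolic images. It is normal in $H$ and virtually polycyclic. If $N$ is infinite, it has a characteristic subgroup $\Z^d$ with $d \geq 1$, which is normal in $H$. If $N$ is finite, then $\deg(H) < \infty$ by Corollary~\ref{CorollarySubdirect} and Lemma~\ref{LemmaExtension}, and so $H$ is growth regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IntroUndistorted}]
The matrices $a = \left(\begin{smallmatrix} 1&1\\0&1 \end{smallmatrix}\right)$ and $t = \diag(2,1)$ generate a copy $H$ of $\BS(1,2)$ in $\GL_2(\Z[1/2])$. The corresponding word length $\ell_0$ satisfies~\eqref{EqNormLength} for $S = \{2,\infty\}$. We can therefore run the proof of Proposition~\ref{PropAbelian} with this $\ell_0$, with $M$ the group of unipotent elements, and with $A_n = \{a^j : \abs{j} < 2^n\}$. Binary expansion shows that $\ell_0 \leq 3n$ on $A_n$. Hence $\ell_0 \leq 3\ell_{L,J}$ for all $L$ and $J$, and the embedding from Lemma~\ref{LemmaCriterion} is undistorted.
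\end{proof}

\begin{proof}[Proof of part 1) of Theorem~\ref{IntroLimits}]
An abelian normal subgroup of $F_2 \wr \Z$ meets the base group trivially. It therefore centralizes the base group and is trivial. Let $x,y$ be a basis of $F_2$, let $t$ generate $\Z$, and let $\ell_0$ be the word length for $\{x,y,t\}$. Let $A_n$ consist of the $3^n$ elements of the base group with support in $\{0,\ldots,n-1\}$ and entries in $\{1,x^{\pm1}\}$.

Let $J \neq \emptyset$ be finite. An element of $\ell_{L,J}$-length at most $n$ arises from a word of length at most $n/L$ in $x,y,t$ by inserting letters from the sets $A_j$. There are at most $7^{n/L}$ such words. Given one of them, the insertions affect only coordinates in a fixed interval of at most $n/L+\max J$ integers. In these coordinates they insert powers of $x$ into at most $q = \lfloor 2n/L \rfloor + \max J$ slots altogether. The absolute values of the exponents add up to at most $n$. Hence
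\[
\beta^{\ell_{L,J}}(n) \leq 7^{n/L}\, 2^q \binom{n+q}{q},
\]
and Lemma~\ref{LemmaCriterion} applies with $\varepsilon_L = O(\log(2L)/L)$.

The simple group $\PSL_2(\overline{\F}_p)$ is an increasing union of finite subgroups $H_i$. For $h \neq 1$ put $\ell_0(h) = \min\{\abs{H_i} : h \in H_i\}$, and choose the sets $A_n$ arbitrarily. If $J$ is finite and $n$ is large, then all letters of cost at most $n$ lie in a subgroup $H_i$ of order at most $n$. So Lemma~\ref{LemmaCriterion} applies with $\varepsilon_L = 0$.
\end{proof}

\section{Beyond global fields}\label{SecBeyond}

It remains to construct a growth regular linear group with an infinite abelian normal subgroup. By part 2) of Lemma~\ref{LemmaAmbiguity}, connecting pieces of bounded length are of no use when that subgroup has exponential relative growth. We will use pieces of length about $n^{2/3}$ instead.

Let $M = \Z[t^{\pm1}]^4$, let $\tau = \diag(t,t,t^{-1},t^{-1})$, and put
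\[
P = \langle \SL_4(\Z), \tau \rangle \quad \text{and} \quad H = M \rtimes P \leq \GL_5(\Z[t^{\pm1}]).
\]
Every $y \in M$ is a unique finite sum $\sum_j \tau^jy_j$ with $y_j \in \Z^4$. In particular $H$ is finitely generated. Since $P$ is Zariski dense in $\SL_4$, its solvable radical is finite, and so $\deg(P) < \infty$. Let $F \subseteq P$ be a finite set as in Definition~\ref{DefDegree}, and put $k = \abs{F}$.

Choose a Schottky subgroup $Q \leq \SL_2(\Z)$ of rank two. It is free and has no non-trivial unipotent elements. We embed it into $P$ by $q \mapsto \diag(q,q)$. Then $Q$ commutes with $\tau$ and acts freely on $\Z^4 \setminus \{0\}$. For $n \in \N$ put $L = \lceil n^{2/3} \rceil$. Let $U_n$ be the set of all $q\tau^i$, where $1 \leq i \leq L$ and $q$ is one of the $8^L$ positive words of length $3L$ in a basis of $Q$.

\begin{lemma}\label{LemmaDecoding}
Let $n$ be sufficiently large, and let $Y,Z \subseteq M$ have at most $2^n$ elements each. Then some triples $(y,u,z) \in Y \times U_n \times Z$ can be declared \emph{admissible} so that the following hold.
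\begin{enumerate}
\item[\rm{1)}] For each $(y,z)$, fewer than $\abs{U_n}/k$ elements $u$ give an inadmissible triple.
\item[\rm{2)}] For each $u \in U_n$ and $x \in M$, at most $2^{O(L)}$ admissible triples satisfy $y+uz = x$.
\end{enumerate}
The implied constant depends only on $k$.
\end{lemma}
\begin{proof}
For $y \in Y$ and $j \in \Z$, consider the elements $y' \in Y$ that agree with $y$ at all indices below $j$. List the distinct values $y'_j$ in order of decreasing frequency, breaking ties by a fixed ordering of $\Z^4$. Let $r_j(y) \geq 1$ be the position of $y_j$ in this list. Imposing $y'_j = y_j$ divides the number of such $y'$ by at least $r_j(y)$. Hence $\prod_j r_j(y) \leq 2^n$. In particular $r_j(y) > 1$ for at most $n$ indices, and $r_j(y) > 2^L$ for at most $n/L$ indices. We define lists and positions for $z \in Z$ in the same way.

Let $u = q\tau^i$, so that $(y+uz)_j = y_j+qz_{j-i}$. A \emph{candidate} at $j$ is a pair $(\xi,\eta)$, where $\xi$ and $\eta$ are among the first $2^L$ entries of the lists for $y_j$ and $z_{j-i}$, respectively. It \emph{fits} if $\xi+q\eta = y_j+qz_{j-i}$. The \emph{top candidate} consists of the two first entries. We call $j$ \emph{large} if the true pair $(y_j,z_{j-i})$ is not a candidate. The triple $(y,u,z)$ is admissible if the following two conditions hold.
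\begin{enumerate}
\item[\rm{a)}] At every $j$ at which the true pair is not the top candidate, no candidate other than the true pair fits.
\item[\rm{b)}] The sum of $\log_2\min\{r_j(y),r_{j-i}(z)\}$ over all large $j$ is at most $4kL$.
\end{enumerate}

Fix $y$ and $z$. For each $i$, condition a) excludes at most $2n \cdot 4^L$ equations $\xi-y_j = q(z_{j-i}-\eta)$, and each of them has at most one solution $q$. So a) fails for a proportion of at most $2n2^{-L}$ of all $u$. This is less than $1/(2k)$ for large $n$. The sum in b) is at most
\[
\sum_{j \,:\, r_j(y) > 2^L} \log_2 r_{j-i}(z) + \sum_{j \,:\, r_j(z) > 2^L} \log_2 r_{j+i}(y).
\]
The average of this expression over $1 \leq i \leq L$ is at most $2n^2/L^2 \leq 2L$. So b) fails for a proportion of at most $1/(2k)$. This proves 1).

For 2) we reconstruct the pairs $(y_j,z_{j-i})$ from $u$ and $x$ in increasing order of $j$, starting at an index below which they vanish for all elements of $Y$ and $Z$. At step $j$ the two lists are known. If the top candidate fits, then it is the true pair by a). If it does not fit but another candidate does, then that one is the true pair, again by a). If no candidate fits, then $j$ is large. In this case we record which of $r_j(y)$ and $r_{j-i}(z)$ is the minimum, together with its value. This determines one entry of the pair, and $x_j$ determines the other.

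Thus $(y,z)$ is determined by a sequence of $l \leq 2n/L \leq 2L$ records. By b), their values $s_1,\ldots,s_l$ have product at most $2^{4kL}$, so that $1 \leq 2^{8kL}(s_1 \cdots s_l)^{-2}$. The number of such sequences is therefore at most
\[
2^{8kL} \sum_{l=0}^{2L} \Big( 2\sum_{s=1}^{\infty} s^{-2} \Big)^l = 2^{O(L)}. \qedhere
\]
\end{proof}

\begin{proposition}\label{PropProduct}
If $n$ is sufficiently large and $A,B \subseteq H$ have at most $2^n$ elements each, then $\abs{AFU_nB} \geq 2^{-O(n^{2/3})}\abs{A}\abs{B}$.
\end{proposition}
\begin{proof}
Write $a \in A$ as $\bar a y$ and $b \in B$ as $z\bar b$, with $\bar a,\bar b \in P$ and $y,z \in M$. Put $Y_{\bar a} = M \cap \bar a^{-1}A$ and $Z_{\bar b} = M \cap B\bar b^{-1}$. For $f \in F$ and $u \in U_n$ we have
\[
afub = \bar a f\, (f^{-1} \cdot y + u \cdot z)\, u\bar b,
\]
where the dot denotes the action of $P$ on $M$. By Lemma~\ref{LemmaDecoding} we can choose $u$ such that, for every $f \in F$, the triple $(f^{-1} \cdot y,u,z)$ is admissible for the sets $f^{-1} \cdot Y_{\bar a}$ and $Z_{\bar b}$. We then take $f = f_{\bar a,u\bar b}$ from Definition~\ref{DefDegree}, for the weight that equals $2^{-n}$ on the image of $A$ in $P$ and vanishes elsewhere.

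Given $afub$, there are $O(n^{\deg(P)})$ possibilities for $\bar a$ and $2^{O(L)}$ for $(f,u)$. These data determine $\bar b$ and $f^{-1} \cdot y + u \cdot z$, and so they leave $2^{O(L)}$ possibilities for $(y,z)$.
\end{proof}

We conclude with a theorem of de Bruijn and Erd\H{o}s~\cite[Theorem~23]{BE52}. It states that $g(n)/n$ converges if $g \geq 0$ and $g(m+n) \leq g(m)+g(n)+\varphi(m+n)$ for all $m,n \in \N$, where $\varphi$ is positive and increasing with $\int_1^\infty \varphi(s)s^{-2}\,ds < \infty$. The same summability condition is used for growth rates in~\cite{SY26}.

\begin{proof}[Proof of part 2) of Theorem~\ref{IntroLimits}]
Embed $H$ into any group with a finite generating set $X$, and let $g(n)$ be the least radius $\varrho$ with $\beta^X_H(\varrho) \geq 2^n$. The elements of $FU_n$ have word length $O(n^{2/3})$. For $m \leq n$ with $n$ large, apply Proposition~\ref{PropProduct} to subsets of $B^X_H(g(m))$ and $B^X_H(g(n))$ of sizes $2^m$ and $2^n$. This gives
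\[
\beta^X_H\big(g(m)+g(n)+O(n^{2/3})\big) \geq 2^{m+n-O(n^{2/3})}.
\]
Since $H$ is not amenable, there is a finite set $S \subseteq H$ with $\abs{AS} \geq 2\abs{A}$ for all finite $A \subseteq H$. So there is a $c$ with $\beta^X_H(\varrho+c) \geq 2\beta^X_H(\varrho)$ for all $\varrho$. Using this $O(n^{2/3})$ times, we find a constant $C$ such that
\[
g(m+n) \leq g(m)+g(n)+C(m+n)^{2/3} \quad \text{for all } m,n \in \N.
\]
Hence $g(n)/n$ converges to some $\gamma$, which is positive because $\beta^X_H$ grows at most exponentially. For $g(n) \leq \varrho < g(n+1)$ we have $2^n \leq \beta^X_H(\varrho) < 2^{n+1}$. So the relative growth rate of $H$ exists and equals $2^{1/\gamma}$.
\end{proof}

\end{document}
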